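\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Su}{\mathbb S^1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mul}{\mathrm{mul}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\jump}[1]{[\![#1]\!]}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The singular planar Plateau problem]{A short proof of the formula for the singular planar Plateau problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caroccia and Scala expressed the least area of a Lipschitz disk spanning a closed Lipschitz curve $\gamma:\Su\to\R^2$ through the areas of the components of $\R^2\setminus\gamma(\Su)$ and the class of $\gamma$ in a free group. We give a short and elementary proof of their formula, which treats finitely and infinitely many components at once. The curve is never decomposed or approximated, and no conformal map is used. The main step is an inequality obtained by composing a competitor with an explicit vertical compression of the plane.
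\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the area of disks spanning a planar curve with arbitrary self-intersections. Let $D\subset\R^2$ be the closed unit disk, $\Su:=\partial D$, and let $\gamma:\Su\to\R^2$ be a Lipschitz curve with image $\Gamma$. Call \emph{filling} any Lipschitz map $u:D\to\R^2$ with $u=\gamma$ on $\Su$, and set
\[
\A(\gamma):=\inf\{A(u)\mid u\text{ is a filling}\},\qquad A(u):=\int_D|\det\nabla u|\dd x .
\]
Existence of least-area disks for self-intersecting curves was studied by Hass \cite{Hass} and Creutz \cite{Creutz}, and Lytchak and Stadler \cite{LS} recently showed that the infimum is attained. Its value was determined by Caroccia and Scala \cite{CS}; see \cite{MS} for an application to relaxed polyconvex energies. Our purpose is a simpler proof of their result.

Let $U_0$ be the unbounded component of $\R^2\setminus\Gamma$, let $U_1,U_2,\dots$ be the bounded ones, and pick $P_i\in U_i$ for $i\ge1$. The curve defines an element $[\gamma]$ of the free group $F(N):=\pi_1(\R^2\setminus\{P_1,\dots,P_N\})$, whose generator $\sigma_i$ turns once around $P_i$. Let $\Ad_N(\gamma)$ be the set of $(k_1,\dots,k_N)\in\N^N$ such that $[\gamma]$ is a product of conjugates of the $\sigma_i^{\pm1}$ with exactly $k_i$ factors of index $i$, and put
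\begin{equation}\label{eq:AN}
\A^N(\gamma):=\min\Big\{\sum_{i=1}^Nk_i|U_i|\ \Big|\ (k_1,\dots,k_N)\in\Ad_N(\gamma)\Big\},
\end{equation}
where $|\cdot|$ is the Lebesgue measure. The two theorems of \cite{CS}, in their explicit form, read as follows.

\begin{theorem}[Caroccia--Scala]\label{thm:finite}
If $\gamma$ is Lipschitz and $\R^2\setminus\Gamma$ has a finite number $n\ge0$ of bounded components, then $\A(\gamma)=\A^n(\gamma)$.
\end{theorem}

\begin{theorem}[Caroccia--Scala]\label{thm:infinite}
If $\gamma$ is Lipschitz and $\R^2\setminus\Gamma$ has infinitely many bounded components, then $\A(\gamma)=\lim_{N\to\infty}\A^N(\gamma)$, in whatever order the components are listed.
\end{theorem}

To take an example from \cite{CS}, let $n=2$ and $[\gamma]=\sigma_1\sigma_2\sigma_1^{-1}\sigma_2^{-1}$. This word equals both $\sigma_1(\sigma_2\sigma_1^{-1}\sigma_2^{-1})$ and $(\sigma_1\sigma_2\sigma_1^{-1})\sigma_2^{-1}$, so $(2,0)$ and $(0,2)$ are admissible. Every admissible pair is nonzero and has even entries, whence $\A(\gamma)=2\min\{|U_1|,|U_2|\}$.

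For piecewise smooth curves with finitely many complementary regions, the formula of Theorem \ref{thm:finite} appears in earlier work of Nie \cite[Section 4]{Nie}, where \eqref{eq:AN} is called the weighted cancellation norm. Another proof, for generic curves, is in \cite{CFMMW}. In both \cite{Nie} and \cite{CS} the upper bound comes from splitting $\gamma$ into loops that run along the boundaries $\partial U_i$ and filling each of them. This is quick when $\Gamma$ is a finite graph, but for Lipschitz curves it takes considerable preparation. In \cite{CS} it rests on the continuity of $\A$ in the Fr\'echet distance, on its behavior under concatenation and under addition of null curves, and on the Riemann map. Theorem \ref{thm:infinite} then needs a second argument, in which $\gamma$ is approximated by smooth curves and the words of the two curves are compared on a common refinement of their components.

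We keep the curve fixed and act on fillings by composing them with smooth maps of the plane. The main point is Lemma \ref{lem:main}: there is a function $M\in L^1(\R^2)$, \emph{depending only on $\gamma$}, such that
\begin{equation}\label{eq:key}
\A(\gamma)\le\int_K\#u^{-1}(z)\dd z+\int_{\R^2\setminus K}M(z)\dd z
\end{equation}
for every filling $u$ and every compact set $K$. So it suffices to control the multiplicity of $u$ on finitely many squares away from $\Gamma$. What $u$ does near $\Gamma$, or in the remaining components, is irrelevant. An element of $\Ad_N(\gamma)$ gives a filling with multiplicity $k_i$ near $P_i$, and a diffeomorphism of $U_i$ stretches this neighborhood over the squares. The upper bound follows, for both theorems.

We have not found \eqref{eq:key} in the literature; the other ideas are known. The lower bound counts preimages of regular values, as in \cite{CS}, \cite{Nie} and, before them, \cite[Section 4.1]{MRZ}. Lemma \ref{lem:holes} is the standard fact behind van Kampen diagrams, and Lemma \ref{lem:move}(a) is the homogeneity lemma of \cite[\S4]{Milnor}. Enlarging a neighborhood of a well-chosen point is in the spirit of the deformation theorem \cite{FF}. The compression used for \eqref{eq:key} is a triangular map with prescribed Jacobian, as in Knothe \cite{Knothe}, and $M$ is the Banach indicatrix of one coordinate of $\gamma$.

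\smallskip
\textbf{Organization of the paper.} Section \ref{sec:prelim} contains two standard lemmas and the statement of a two-sided estimate, Theorem \ref{thm:main}, of which Theorem \ref{thm:finite} is a special case. The estimate is proved in Section \ref{sec:proof}, and Theorem \ref{thm:infinite} is read off from it in Section \ref{sec:infinite}.

\section{Preliminaries and main statement}\label{sec:prelim}

From now on $\gamma=(\gamma_1,\gamma_2)$ is any closed Lipschitz curve, and we write $\gamma(t)$ for $\gamma(e^{it})$. Note that $|\Gamma|=0$. We fix an integer $N\ge0$ not exceeding the number of bounded components of $\R^2\setminus\Gamma$.

\subsection{Multiplicity and area formula}
Let $\Omega$ be a compact interval ($d=1$) or the disk $D$ ($d=2$). For a Lipschitz map $f:\Omega\to\R^d$ and a bounded measurable $g\ge0$, the area formula \cite[Section 3.3]{EG} states that
\begin{equation}\label{eq:area}
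\int_\Omega g\,|\det\nabla f|\dd x=\int_{\R^d}\sum_{x\in f^{-1}(z)}g(x)\dd z .
\end{equation}
For a filling $u$ put $\mul(u,z):=\#u^{-1}(z)$, so that $A(u)=\int_{\R^2}\mul(u,z)\dd z<\infty$. We call $z\notin\Gamma$ a \emph{regular value} of $u$ if $u^{-1}(z)$ is finite and, at each of its points, $u$ is differentiable with $\det\nabla u\neq0$. Almost every $z$ is a regular value: apply \eqref{eq:area} to $g=1$ and to the characteristic function of the set where $\nabla u$ does not exist or is singular.

\subsection{Diffeomorphisms that fix the curve}
For $U\subset\R^2$ open, let $G(U)$ be the group of smooth diffeomorphisms of $\R^2$ that equal the identity outside a compact subset of $U$. Given $\psi_i\in G(U_i)$ for $0\le i\le N$, the map $\psi:=\psi_0\circ\dots\circ\psi_N$ agrees with $\psi_i$ on $U_i$ and fixes every point of $\Gamma$. Hence, if $u$ is a filling, so is $\psi^{-1}\circ u$, and
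\begin{equation}\label{eq:transport}
\mul(\psi^{-1}\circ u,z)=\mul(u,\psi(z)).
\end{equation}
Moreover, $z$ is a regular value of $\psi^{-1}\circ u$ whenever $\psi(z)$ is a regular value of $u$.

\begin{lemma}\label{lem:move}
Let $U\subset\R^2$ be open and connected.
\begin{itemize}
\item[(a)] For all $p,q\in U$ there is $\psi\in G(U)$ with $\psi(p)=q$.
\item[(b)] If $K\subset U$ is a finite union of disjoint closed squares and $V\subset U$ is open and nonempty, there is $\psi\in G(U)$ with $\psi(K)\subset V$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If the segment $[p,q]$ lies in $U$, take the time-one flow of a vector field in $C_c^\infty(U;\R^2)$ equal to $q-p$ on the segment. In general, join $p$ to $q$ by a polygonal path in $U$ and compose.

(b) Let $c_1,\dots,c_m$ be the centers of the squares, and choose distinct points $q_1,\dots,q_m$ in $V\setminus\{c_1,\dots,c_m\}$. For each $j$, apply (a) to $c_j,q_j$ in the connected open set $U\setminus\{c_l,q_l\mid l\ne j\}$. The composition of these maps is an $\alpha\in G(U)$ with $\alpha(c_j)=q_j$ for all $j$. Let $\beta_t$ be the flow of a vector field in $C_c^\infty(U;\R^2)$ equal to $c_j-z$ on the $j$-th square, for each $j$. On that square $\beta_t(z)=c_j+e^{-t}(z-c_j)$, so $\psi:=\alpha\circ\beta_t$ works for large $t$.
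\end{proof}

\subsection{Classes of curves}
Let $X:=\R^2\setminus\{P_1,\dots,P_N\}$ and $F(N):=\pi_1(X,\gamma(0))$. All circles are oriented counterclockwise. If a loop $\alpha$ in $X$ is joined to $\gamma(0)$ by all possible paths in $X$, the resulting elements form a conjugacy class $\jump\alpha\subset F(N)$, which depends only on the free homotopy class of $\alpha$. For $1\le i\le N$ fix a closed disk $B_i\subset U_i$ centered at $P_i$. The group $F(N)$ has a free basis $\sigma_1,\dots,\sigma_N$ with $\sigma_i\in\jump{\partial B_i}$.

\begin{lemma}\label{lem:holes}
Let $D_1,\dots,D_m\subset\inte(D)$ be disjoint closed disks and $S:=D\setminus\bigcup_j\inte(D_j)$. A continuous map $f:\partial S\to X$ with $f=\gamma$ on $\Su$ extends to a continuous map $S\to X$ if and only if
\[
[\gamma]=g_1\cdots g_m\qquad\text{for some }g_j\in\jump{f|_{\partial D_j}}.
\]
\end{lemma}

\begin{proof}
Since $gh=h(h^{-1}gh)$, the condition does not depend on the numbering of the disks. Join $(1,0)$ to each $\partial D_j$ by a simple polygonal arc $a_j\subset S$, in such a way that the arcs meet one another only at $(1,0)$ and meet $\partial S$ only at their endpoints. Let $\lambda_j$ be the loop $a_j\,\partial D_j\,a_j^{-1}$. Cutting $S$ along the arcs leaves a disk whose boundary, with a suitable numbering, reads $\Su(\lambda_1\cdots\lambda_m)^{-1}$. Extending $f$ over $a_j$ means choosing a path in $X$ with given endpoints, and as this path varies, $g_j:=[f\circ\lambda_j]$ runs through all of $\jump{f|_{\partial D_j}}$. Once the paths are chosen, $f$ extends over the remaining disk exactly when $[\gamma](g_1\cdots g_m)^{-1}=1$.
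\end{proof}

\subsection{Main result}
As in \cite{CS}, a conjugate of $\sigma_i$ or $\sigma_i^{-1}$ is called an \emph{$i$-monoid}.

\begin{definition}
A tuple $(k_1,\dots,k_N)$ of nonnegative integers belongs to $\Ad_N(\gamma)$ if $[\gamma]$ is a product of $k_1+\dots+k_N$ factors, of which $k_i$ are $i$-monoids for each $i$.
\end{definition}

\begin{remark}
In \cite{CS} one asks instead that $[\gamma]$ become trivial after inserting into it $k_i$ $i$-monoids for each $i$. This is the same condition: by the identity $agb=ab(b^{-1}gb)$ every insertion can be made at the end of the word, and the inverse of an $i$-monoid is an $i$-monoid.
\end{remark}

The set $\Ad_N(\gamma)$ is nonempty because the $\sigma_i$ generate $F(N)$, and the minimum in \eqref{eq:AN} exists because $|U_i|>0$. Finally, put $R:=\max|\gamma_2|$ and
\[
M(z_1,z_2):=\begin{cases}\#\{t\in[0,2\pi)\mid\gamma_1(t)=z_1\}&\text{if }|z_2|\le R,\\ 0&\text{otherwise.}\end{cases}
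\]
By \eqref{eq:area} with $d=1$,
\begin{equation}\label{eq:M}
\int_{\R^2}M\dd z=2R\int_0^{2\pi}|\dot\gamma_1|\dd t<\infty .
\end{equation}

\begin{theorem}\label{thm:main}
For every closed Lipschitz curve $\gamma$ and every $N$ as above,
\[
\A^N(\gamma)\le\A(\gamma)\le\A^N(\gamma)+\sum_{i>N}\int_{U_i}M\dd z .
\]
\end{theorem}

If there are exactly $N$ bounded components, the last sum is empty and this is Theorem \ref{thm:finite}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Lower bound}

\begin{prop}\label{prop:lower}
Every filling $u$ satisfies $A(u)\ge\A^N(\gamma)$.
\end{prop}

\begin{proof}
For $1\le i\le N$ choose, among the regular values of $u$ in $U_i$, a point $z_i$ of least multiplicity $k_i$. Then
\[
A(u)=\int_{\R^2}\mul(u,z)\dd z\ge\sum_{i=1}^Nk_i|U_i|,
\]
and it remains to see that $(k_1,\dots,k_N)\in\Ad_N(\gamma)$. Applying Lemma \ref{lem:move}(a) in each $U_i$ we get $\psi$ as in \eqref{eq:transport} with $\psi(P_i)=z_i$. Thus $P_i$ is a regular value of the filling $v:=\psi^{-1}\circ u$, with exactly $k_i$ preimages, all in $\inte(D)$.

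Let $x$ be one of them and $L:=\nabla v(x)$. As $L$ is invertible, for $y$ on a sufficiently small circle around $x$ we have
\[
|v(y)-P_i-L(y-x)|<|L(y-x)|,
\]
and the affine homotopy from $v$ to $y\mapsto P_i+L(y-x)$ on this circle stays in $B_i\setminus\{P_i\}$. The latter loop is an ellipse run once around $P_i$, so the class of $v$ on the circle consists of $i$-monoids. Remove from $D$ such small disks, with disjoint closures, around all the preimages of $P_1,\dots,P_N$. Since $v$ maps the rest of $D$ into $X$, Lemma \ref{lem:holes} gives $(k_1,\dots,k_N)\in\Ad_N(\gamma)$.
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:main}
For every filling $u$ and every compact set $K\subset\R^2$,
\[
\A(\gamma)\le\int_K\mul(u,z)\dd z+\int_{\R^2\setminus K}M\dd z .
\]
\end{lemma}

Before proving the lemma we use it to obtain the upper bound.

\begin{prop}\label{prop:upper}
If $(k_1,\dots,k_N)\in\Ad_N(\gamma)$, then
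\[
\A(\gamma)\le\sum_{i=1}^Nk_i|U_i|+\sum_{i>N}\int_{U_i}M\dd z .
\]
\end{prop}

\begin{proof}
\textit{Step 1:} Put $k_0:=0$. We find a filling $u$ and nonempty open sets $V_i\subset U_i$ such that $\mul(u,\cdot)=k_i$ on $V_i$ for $0\le i\le N$. No bound on $A(u)$ is needed.

Write $[\gamma]=g_1\cdots g_m$, where $g_j$ is conjugate to $\sigma_{i(j)}^{\pm1}$ and each index $i$ occurs $k_i$ times. Take $D_1,\dots,D_m$ and $S$ as in Lemma \ref{lem:holes}, and let $C:=\Su\cup D_1\cup\dots\cup D_m$. Define a Lipschitz map $f$ on $C$ as follows: $f=\gamma$ on $\Su$, and $f|_{D_j}$ is a similarity onto $B_{i(j)}$, preserving or reversing orientation according to the sign of the exponent. Then $g_j\in\jump{f|_{\partial D_j}}$, so by Lemma \ref{lem:holes} $f$ extends continuously to $D$ with $f(S)\subset X$.

Let $w:D\to\R^2$ be any Lipschitz extension of $f|_C$. The continuous map $f-w$ vanishes on $C$, so it is a uniform limit of maps $h\in C_c^\infty(D\setminus C;\R^2)$. Each $u:=w+h$ is a filling equal to $f$ on $C$. As $f(S)$ is compact and $X$ is open, we may choose $h$ so that $u(S)\subset X$. For $i\geq 1$ the open set $V_i:=\inte(B_i)\setminus u(S)$ contains $P_i$. Each of its points has one preimage in every $D_j$ with $i(j)=i$, and no other. For $i=0$ take $V_0:=U_0\setminus u(D)$.

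\textit{Step 2:} Let $\varepsilon>0$. Every open set is a countable union of closed squares with disjoint interiors. Keeping finitely many of them and shrinking them slightly, we find by \eqref{eq:M} sets $K_i\subset U_i$, each a finite union of disjoint closed squares, such that
\[
\sum_{i=0}^N\int_{U_i\setminus K_i}M\dd z\le\varepsilon .
\]
Applying Lemma \ref{lem:move}(b) in each $U_i$ we get $\psi$ as in \eqref{eq:transport} with $\psi(K_i)\subset V_i$ for $0\le i\le N$. The filling $\psi^{-1}\circ u$ then has multiplicity $k_i$ on all of $K_i$. We apply Lemma \ref{lem:main} to it with $K:=K_0\cup\dots\cup K_N$. Since $|\Gamma|=0$,
\[
\A(\gamma)\le\sum_{i=1}^Nk_i|K_i|+\varepsilon+\sum_{i>N}\int_{U_i}M\dd z .
\]
As $|K_i|\le|U_i|$ and $\varepsilon$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
For a smooth function $\chi:\R^2\to[0,1]$ consider the vertical compression
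\[
\varphi(z_1,z_2):=\Big(z_1,\ \int_0^{z_2}\chi(z_1,s)\dd s\Big).
\]
It is smooth, and $\det\nabla\varphi=\chi$. We compose $u$ with $\varphi$ and return to $\gamma$ along vertical segments; that is, we define the filling
\[
v(re^{it}):=\begin{cases}\varphi\big(u(2re^{it})\big)&\text{if }0\le r\le\frac12,\\[2pt]
(2-2r)\,\varphi(\gamma(t))+(2r-1)\,\gamma(t)&\text{if }\frac12\le r\le1.\end{cases}
\]
By \eqref{eq:area}, the inner disk contributes to $A(v)$ the amount
\[
\int_D\chi(u)\,|\det\nabla u|\dd x=\int_{\R^2}\chi(z)\,\mul(u,z)\dd z .
\]
On the annulus, the first component $v_1=\gamma_1(t)$ does not depend on $r$. Hence the Jacobian of $v$ with respect to $(r,t)$ involves no derivative of $\varphi$: its absolute value is
\[
|\dot\gamma_1(t)|\,|\partial_rv_2|=2\,|\dot\gamma_1(t)|\,\Big|\int_0^{\gamma_2(t)}\big(1-\chi(\gamma_1(t),s)\big)\dd s\Big| .
\]
So the annulus contributes at most
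\[
\int_0^{2\pi}|\dot\gamma_1(t)|\int_{-R}^R\big(1-\chi(\gamma_1(t),s)\big)\dd s\dd t=\int_{\R^2}(1-\chi)M\dd z,
\]
where the equality is \eqref{eq:area} for $f=\gamma_1$. Therefore
\[
\A(\gamma)\le A(v)\le\int_{\R^2}\chi\,\mul(u,\cdot)\dd z+\int_{\R^2}(1-\chi)M\dd z .
\]
Now take $\chi$ equal to $1$ on $K$ and supported in the $\delta$-neighborhood of $K$, and let $\delta\to0$. Since $\mul(u,\cdot)$ and $M$ are integrable, dominated convergence gives the lemma.
\end{proof}

Propositions \ref{prop:lower} and \ref{prop:upper} together prove Theorem \ref{thm:main}.

\section{The case of infinitely many components}\label{sec:infinite}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
The sets $U_i$ are disjoint, so the series $\sum_i\int_{U_i}M\dd z$ converges by \eqref{eq:M}. By Theorem \ref{thm:main},
\[
0\le\A(\gamma)-\A^N(\gamma)\le\sum_{i>N}\int_{U_i}M\dd z\longrightarrow0\qquad\text{as }N\to\infty .
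\]
The numbering of the components was arbitrary, so the limit is $\A(\gamma)$ for every ordering.
\end{proof}

\end{document}
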